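\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\tm}{\tau_{\rm mix}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the polygonal Saint-Venant inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the regular $n$-gon is the only maximizer of torsional rigidity among simple polygons, convex or not, with given area and at most $n$ sides. As in the recent proofs by Bogosel--Bucur--Fragal\`a and by Wang, the polygon is cut into convex cells, and each cell is compared with an isosceles triangle. We reduce this comparison to a single inequality on the real line, which holds because the Schwarz--Christoffel Jacobian of a cell is a mixture of Gaussians along each line of a strip. The partition and the required concavity in the apex angle also receive short complete proofs.
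\end{abstract}

\maketitle

\section{Introduction and statement of the result}

No planar domain has larger torsional rigidity than the disc with the same area. This is the Saint-Venant inequality. The quantity it bounds is defined, for a bounded open set $\Omega\subset\R^2$, by
\[
\tau(\Omega):=\max_{u\in H^1_0(\Omega)}\int_\Omega\bigl(2u-|\nabla u|^2\bigr),
\]
and the maximizer is called the torsion function of $\Omega$.

P\'olya and Szeg\H{o} conjectured that the regular polygon takes the place of the disc when the number of sides is prescribed, and they settled the cases of triangles and quadrilaterals \cite[p.~158]{PS}. For more sides, the inequality was first obtained for special families \cite{FGL,GHL} and near the regular polygon \cite{Bo,BBF1}. The full conjecture was proved in November 2026, independently by Wang \cite{W1} and by Bogosel, Bucur and Fragal\`a \cite{BBF2}. Its analogue for the first eigenvalue is proved in \cite{W1} and by Li \cite{Li}. Since then the result has been extended to Robin conditions \cite{CCY,W2}, and the convex case has been derived from a classification of stationary polygons \cite{GHHLY}.

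The purpose of this paper is to give a simpler proof of the full statement. By a polygon we mean the interior of a simple closed polygonal curve.

\begin{theorem}\label{t:main}
Let $n\ge3$. If $D$ is a polygon with at most $n$ sides and $D_*$ is a regular $n$-gon with $|D_*|=|D|$, then
\[
\tau(D)\le\tau(D_*).
\]
Equality occurs exactly when $D$ and $D_*$ are congruent.
\end{theorem}

We keep the three-step scheme of \cite{BBF1,BBF2,W1}, which has its origin in the work of Solynin and Zalgaller on logarithmic capacity \cite{SZ}. The three intermediate statements are essentially known. Our contribution lies in their proofs, which use no result from those papers.

\smallskip
\noindent\emph{Comparison of a cell with an isosceles triangle.} This is the main simplification. In \cite{BBF2} the comparison rests on second shape derivatives, corner asymptotics, a reduction to cells with five vertices, and earlier results on triangles. Wang \cite[Lemma~2.1]{W1} maps the cell conformally to a strip and symmetrizes the test function twice, and we follow him up to that point. He then averages the Jacobian over a simplex, expands it in a binomial series, and compares terms and weights by four monotonicity arguments. (For the eigenvalue, Li \cite{Li} compares Fourier transforms of the Jacobians.) We replace all of this by Lemma~\ref{l:line}, which deals at once with the extra vertices of the cell and with its unequal base angles. The device of writing a density as a Gaussian mixture and applying Chebyshev's inequality to the independent scales is used, for another purpose, by Eskenazis, Nayar and Tkocz \cite{ENT}.

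\smallskip
\noindent\emph{Partition.} The weighted distances, the variational choice of the weights and the cuts through the remaining vertices come from \cite{BBF1,BBF2}. We partition the whole plane and measure each angle at infinity. This removes the containing triangles and formal angles of \cite{BBF2}, and the shortest paths of \cite{W1} are not needed.

\smallskip
\noindent\emph{Concavity in the apex angle.} This is \cite[Theorem~8]{BBF1}. A proof by fluxes is given in \cite{W1}, and the idea of bounding the energy of the derivative parallel to the base appears in \cite{W2}. Our argument is of the same kind. It uses four explicit integral identities and covers all angles together, so that $n=3,4$ need no separate treatment.

\bigskip
{\bf Plan of the paper.} Section~\ref{s:outline} contains the three intermediate statements and deduces Theorem~\ref{t:main} from them. They are proved in Sections~\ref{s:partition}, \ref{s:caps} and~\ref{s:concave}, which are independent of each other.

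\bigskip
{\bf Statement on AI assistance.} This paper was written by an AI system. No step relies on a computer calculation.

\section{Proof outline of Theorem~\ref{t:main}}\label{s:outline}

\subsection{Area--angle proportional partition}

\begin{definition}
A \emph{cap} is a convex polygon $Q$ with a distinguished side, its \emph{base}, such that the interior angles $\alpha,\beta$ at the ends of the base satisfy $\alpha+\beta<\pi$. The \emph{opening} of $Q$ is $\pi-\alpha-\beta$.
\end{definition}

\begin{theorem}[Partition into caps]\label{t:partition}
Let $D$ be a polygon of area $2\pi$ with at most $n$ sides. There are $k\le n$ disjoint open sets $U_1,\dots,U_k\subset D$, of areas $\theta_j\in(0,\pi)$ with $\sum_j\theta_j=2\pi$, which have the following property. Each $U_j$ has finitely many components, and each component is a cap with base contained in $\partial D$ and with opening at least $\theta_j$.
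\end{theorem}

\begin{proof}
See Section~\ref{s:partition}.
\end{proof}

\subsection{Optimization of the mixed torsional rigidity}

For a cap $Q$, let $H(Q)$ be the space of functions in $H^1(Q)$ with zero trace on the base. Set
\[
\tm(Q):=\max_{v\in H(Q)}\int_Q\bigl(2v-|\nabla v|^2\bigr)
=\max_{v\in H(Q)\setminus\{0\}}\frac{\bigl(\int_Qv\bigr)^2}{\int_Q|\nabla v|^2},
\qquad \Rc(Q):=\frac{\tm(Q)}{|Q|^2}.
\]
The first maximum is attained at a unique function $w_Q\ge0$, which also attains the second. It is characterized by
\begin{equation}\label{e:weak}
\int_Q\nabla w_Q\cdot\nabla v=\int_Qv\qquad\text{for all }v\in H(Q).
\end{equation}
The ratio $\Rc(Q)$ is invariant under similarities. For $\theta\in(0,\pi)$, let $I_\theta$ be an isosceles triangle with apex angle $\theta$, regarded as a cap of opening $\theta$, and put
\[
\Rc(\theta):=\Rc(I_\theta),\qquad \Fc(\theta):=\theta^2\Rc(\theta).
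\]

\begin{theorem}[Comparison of caps]\label{t:caps}
Every cap $Q$ of opening $\theta$ satisfies $\Rc(Q)\le\Rc(\theta)$. The inequality is strict unless $Q$ is a triangle with equal base angles.
\end{theorem}

\begin{proof}
See Section~\ref{s:caps}.
\end{proof}

\begin{theorem}[Angular concavity]\label{t:concave}
The function $\Fc$ is strictly concave on $(0,\pi)$.
\end{theorem}

\begin{proof}
See Section~\ref{s:concave}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:main}}

Since $\Fc$ is positive and strictly concave, $\Fc(\theta)/\theta$ is strictly decreasing, and hence so is $\Rc(\theta)$.

The torsion function of a regular $n$-gon is symmetric about each line joining the centre to a vertex. Its restriction to each of the $n$ central triangles $Q$ therefore satisfies \eqref{e:weak} and equals $w_Q$. Scaling so that $|D|=|D_*|=2\pi$, we get $\tau(D_*)=n\Fc(2\pi/n)$.

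Let $u$ be the torsion function of $D$. Take $U_1,\dots,U_k$ from Theorem~\ref{t:partition}, and let $Q$ run over their components. These caps cover $D$ up to a null set, and $u|_Q\in H(Q)$. Hence
\begin{align*}
\tau(D)=\sum_Q\int_Q\bigl(2u-|\nabla u|^2\bigr)
&\le\sum_Q|Q|^2\,\Rc(Q)
\le\sum_{j=1}^k\Rc(\theta_j)\sum_{Q\subset U_j}|Q|^2\\
&\le\sum_{j=1}^k\Fc(\theta_j)
\le k\,\Fc\Bigl(\frac{2\pi}k\Bigr)
\le n\,\Fc\Bigl(\frac{2\pi}n\Bigr)=\tau(D_*).
\end{align*}
The five inequalities use, in this order: the definition of $\tm$; Theorem~\ref{t:caps} and the monotonicity of $\Rc$; the identity $\sum_{Q\subset U_j}|Q|=\theta_j$; Jensen's inequality; the monotonicity of $\Fc(\theta)/\theta$.

Suppose that $\tau(D)=\tau(D_*)$, and fix one of the caps $Q$. The last two inequalities force $k=n$ and $\theta_j=2\pi/n$ for all $j$. The second shows that $Q$ is similar to $I_{2\pi/n}$, and the first that $u=w_Q$ in $Q$. Let $P$ be the regular $n$-gon that has $Q$ as a central triangle, and let $u_P$ be its torsion function. The harmonic function $u-u_P$ vanishes in $Q$, hence in the component $G$ of $D\cap P$ containing $Q$. Torsion functions of polygons are continuous up to the boundary, positive inside and zero on the boundary. At a point of $\partial G$ one of $u,u_P$ vanishes, so both do. Thus $\partial G$ meets neither $D$ nor $P$, and connectedness gives $D=G=P$. The converse is obvious. \qed

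\section{Proof of Theorem~\ref{t:partition}}\label{s:partition}

A \emph{region} is a nonempty intersection $W$ of finitely many open half-planes. Its recession cone $C(W)=\{\xi:W+\xi\subset W\}$ is the intersection of the corresponding closed half-planes through the origin. Let $\omega(W)$ be the length of $C(W)\cap\mathbb S^1$. We call $W$ \emph{balanced} if
\[
|W\cap D|=\omega(W)<\pi.
\]

\medskip\noindent-- \emph{Step 1: the vertices of the convex hull.}
Let the convex hull of $D$ have $m$ sides. Write it as $\{g_1<0,\dots,g_m<0\}$, where $g_i$ is affine and $\nu_i=\nabla g_i$ is the outer unit normal of the $i$-th side. For $t\in\R^m$ put
\[
W_i(t):=\{x\in\R^2: e^{t_i}g_i(x)>e^{t_j}g_j(x)\ \text{ for all }j\ne i\}.
\]
These regions are disjoint. None contains a vertex of the hull, because at such a vertex two of the $g_i$ vanish and the others are negative. The cone $C(W_i(t))$ consists of the vectors $\xi$ for which $j=i$ maximizes $e^{t_j}\nu_j\cdot\xi$. This maximum is positive for $\xi\neq0$, so the closed cone lies in $\{\nu_i\cdot\xi>0\}\cup\{0\}$, and $\omega(W_i(t))<\pi$.

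Consider
\[
\Psi(t):=\int_{\mathbb S^1}\log\max_i\bigl(e^{t_i}\nu_i\cdot\xi\bigr)\,d\xi
-\int_D\log\min_i\bigl(e^{t_i}|g_i(x)|\bigr)\,dx .
\]
Both integrals are finite. The integrands are $1$-Lipschitz in $t$, and the extremal index is unique for almost every $\xi$ and $x$. So $\Psi$ is continuous and, by dominated convergence,
\[
\partial_{t_i}\Psi(t)=\omega(W_i(t))-|W_i(t)\cap D| .
\]
Since $|D|=2\pi$, adding one constant to all the $t_i$ does not change $\Psi$. Suppose that $\min_it_i=0$. Then the second integral is bounded above independently of $t$. The first integrand is bounded below independently of $t$, and it is at least $t_i-\log2$ on the arc $\{\nu_i\cdot\xi\ge1/2\}$. Thus $\Psi(t)\to\infty$ as $\max_it_i\to\infty$, and $\Psi$ attains its minimum on $\R^m$. At a minimum point the $m$ regions $W_i(t)$ are balanced, and their angles add up to $2\pi$.

\medskip\noindent-- \emph{Step 2: the other vertices.}
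A balanced region with $\omega(W)=0$ does not meet $D$, and we discard such regions whenever they occur. Suppose that one of the remaining regions $W$ contains a vertex $Z$ of $D$. Rotate so that $C(W)$ is the sector of polar angles $[0,\omega]$, where $\omega=\omega(W)$. For $\varphi\in[0,\omega]$, the line through $Z$ with polar angle $\varphi$ cuts $W$ into two regions: $W_\varphi$ on its right, of angle $\varphi$, and $W'_\varphi$ on its left, of angle $\omega-\varphi$. The continuous function $|W_\varphi\cap D|-\varphi$ is nonnegative at $0$ and nonpositive at $\omega$. Where it vanishes, both $W_\varphi$ and $W_\varphi'$ are balanced. We replace $W$ by these two regions, neither of which contains $Z$.

After at most $n-m$ cuts we have $k\le n$ disjoint balanced regions $W_1,\dots,W_k$ that contain no vertex of $D$. Their angles $\theta_j\in(0,\pi)$ add up to $2\pi$. Set $U_j:=W_j\cap D$, so that $|U_j|=\theta_j$.

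\medskip\noindent-- \emph{Step 3: the components are caps.}
Fix $W=W_j$ and $\theta=\theta_j$. A side of $D$ that meets $W$ has its endpoints outside $W$, so it contains the whole intersection of its line with $W$. Hence $W\cap\partial D$ is the intersection of $W$ with finitely many lines, and $W\cap D$ has finitely many components, all convex polygons. Let $Q$ be one of them. Two of these lines cannot cross in $W$, since sides of $D$ meet only at vertices. Therefore every vertex of $Q$ lies on $\partial W$.

The outer normal $\nu$ of any supporting line of $W$ satisfies $\nu\cdot\xi\le0$ for all $\xi\in C(W)$. So these normals avoid an open arc $J\subset\mathbb S^1$ of length $\pi+\theta$. The normals of the sides of $Q$ divide $\mathbb S^1$ into closed arcs, one for each vertex of $Q$; the length of an arc is the exterior angle at that vertex, which is less than $\pi$. None of these arcs is contained in $J$, because a line supporting $W$ at a vertex of $Q$ also supports $Q$. It follows that $J$ contains the normal of exactly one side $\Gamma$ of $Q$.

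The line of $\Gamma$ does not support $W$, so $\Gamma\subset\partial D$. The two arcs belonging to the endpoints of $\Gamma$ cover $J$. Hence the interior angles at these endpoints satisfy $(\pi-\alpha)+(\pi-\beta)\ge\pi+\theta$. Thus $Q$ is a cap with base $\Gamma$ and opening at least $\theta$. \qed

\section{Proof of Theorem~\ref{t:caps}}\label{s:caps}

For a positive integrable weight $p$ write $\av f_p:=\int fp\big/\!\int p$. For $0\le f\in L^2(\R)$ let $f^*$ be the symmetric decreasing rearrangement of $f$. We use four classical facts.

\begin{itemize}
\item[(C)] \emph{Chebyshev's inequality.} On an interval, let $f\ge0$ be nonincreasing with $\av f_q<\infty$, and let $p/q$ be nondecreasing. Then $\av f_p\le\av f_q$. The inequality is strict if $p/q$ is strictly increasing and $f$ is not a.e.\ constant. For even functions on $\R$ we apply this on $(0,\infty)$.

\item[(H)] \emph{Harris's inequality} \cite{Ha}. If $M,G\ge0$ are functions of finitely many independent real random variables, both nonincreasing in each variable, then $\E[MG]\ge\E[M]\,\E[G]$. This is Chebyshev's inequality applied to one variable at a time.

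\item[(HL)] \emph{The Hardy--Littlewood inequality} \cite[Theorem~3.4]{LL}. If $g\ge0$ is even and nonincreasing in $|x|$, then $\int fg\le\int f^*g$. If $g$ is strictly decreasing in $|x|$ and the integrals are finite, equality forces $f=f^*$.

\item[(S)] \emph{Steiner symmetrization} \cite[Chapter~II]{Ka}. Rearranging $0\le v\in H^1(\R^2)$ in one of the two variables gives a function in $H^1(\R^2)$ with no larger Dirichlet integral.
\end{itemize}

\subsection{The Jacobian of a cap}

Let $Q$ be a cap of opening $\theta$. Map the upper half-plane conformally onto $Q$ so that the negative real axis corresponds to the base. Let $\alpha$ and $\beta$ be the angles at the images of $0$ and $\infty$. The other vertices are the images of distinct points $e^{x_1},\dots,e^{x_N}$, and have exterior angles $\pi b_1,\dots,\pi b_N>0$. Put
\[
b:=\sum_jb_j=\frac{\alpha+\beta}\pi=1-\frac\theta\pi,\qquad
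\kappa:=\frac{\alpha-\beta}\pi\in(-b,b).
\]
By the Schwarz--Christoffel formula \cite[Theorem~2.1]{DT}, the derivative of the map is a constant multiple of $z^{\alpha/\pi-1}\prod_j(z-e^{x_j})^{-b_j}$. Substituting $z=e^{x+iy}$ gives a conformal map $\Phi$ of the strip $S=\R\times(0,\pi)$ onto $Q$ which takes the edge $y=\pi$ to the base. Set
\[
d(x,y):=\cosh x-\cos y .
\]
Since $|z-e^{x_j}|^2=2e^{x+x_j}d(x-x_j,y)$, the Jacobian $|\Phi'|^2$ is a constant multiple of
\[
\rho(x,y):=e^{\kappa x}\prod_{j=1}^Nd(x-x_j,y)^{-b_j}.
\]
The triangle with equal base angles is the case $N=1$, $\kappa=0$. After a translation in $x$, the corresponding map $\Phi_0:S\to I_\theta$ has Jacobian proportional to
\[
\rho_0(x,y):=d(x,y)^{-b}.
\]

\subsection{An inequality on the line}

\begin{lemma}\label{l:line}
Fix $y\in(0,\pi)$ and regard $\rho,\rho_0$ as weights on $\R$. Then
\[
\av f_\rho\le\av{f^*}_{\rho_0}\qquad\text{for all }0\le f\in L^2(\R).
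\]
If $N\ge2$ or $\kappa\ne0$, the inequality is strict for at least one of the functions $f_j(x):=1/d(x-x_j,y)$.
\end{lemma}

\begin{proof}
Euler's product for the sine, applied to $d(x,y)=2\bigl|\sin\frac{y+ix}2\bigr|^2$, gives
\[
\frac{d(x,y)}{d(0,y)}=\prod_{l\in\mathbb Z}\Bigl(1+\frac{x^2}{(y+2\pi l)^2}\Bigr).
\]
Let $G_{jl}$ be independent Gamma random variables of shape $b_j$, so that $\E\,e^{-rG_{jl}}=(1+r)^{-b_j}$ for $r\ge0$. The variables $A_j:=\sum_lG_{jl}(y+2\pi l)^{-2}$ are independent, positive and of finite mean, and
\[
\bigl(d(x,y)/d(0,y)\bigr)^{-b_j}=\E\,e^{-A_jx^2}.
\]
Put $A:=\sum_jA_j$ and drop the factor $d(0,y)^{-b}$ from both weights. Completing the square, we find
\[
\rho_0(x)=\E\,e^{-Ax^2},\qquad
\rho(x)=\E\,e^{\kappa x-\sum_jA_j(x-x_j)^2}=\E\bigl[Me^{-A(x-Z)^2}\bigr],
\]
where
\[
Z:=\frac1A\Bigl(\frac\kappa2+\sum_jA_jx_j\Bigr),\qquad
M:=\max_{x\in\R}\,e^{\kappa x-\sum_jA_j(x-x_j)^2}.
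\]
The key point is that $M$ is nonincreasing in each $A_j$.

Now centre every Gaussian: let $\tilde\rho(x):=\E[Me^{-Ax^2}]$. Then $\int\tilde\rho=\int\rho$, and (HL) applied under the expectation gives
\begin{equation}\label{e:centre}
\av f_\rho\le\av{f^*}_{\tilde\rho}.
\end{equation}
Let $0<x<x'$, and let $\E_x$ be the expectation for the probability with density proportional to $e^{-Ax^2}=\prod_je^{-A_jx^2}$. Under this probability the $A_j$ are still independent. Applying (H) to $M$ and $G:=e^{-A(x'^2-x^2)}$ yields
\[
\frac{\tilde\rho(x')}{\rho_0(x')}=\frac{\E_x[MG]}{\E_x[G]}\ge\E_x[M]=\frac{\tilde\rho(x)}{\rho_0(x)}.
\]
So $\av{f^*}_{\tilde\rho}\le\av{f^*}_{\rho_0}$ by (C), which proves the inequality.

For $f=f_j$, equality in \eqref{e:centre} requires $Z=x_j$ almost surely. This holds for every $j$ only if $N=1$ and $\kappa=0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:caps}}

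Let $v:=w_Q\circ\Phi\ge0$. The Dirichlet integral is conformally invariant, so
\begin{equation}\label{e:Q}
\Rc(Q)=\av v_\rho^2\Big/\int_S|\nabla v|^2 ,
\end{equation}
where the average is taken over $S$. As $v$ vanishes on $y=\pi$, Poincar\'e's inequality in $y$ gives $v\in H^1(S)$. Extend $v$ evenly across $y=0$, and by zero for $|y|>\pi$. Let $v_1$ be its Steiner symmetrization in $y$, and let $v_2$ be the Steiner symmetrization of $v_1$ in $x$. Rearrangement preserves order, so $v_2$ is nonincreasing in both $|x|$ and $|y|$. It vanishes for $|y|>\pi$, and $\int_S|\nabla v_2|^2\le\int_S|\nabla v|^2$ by (S).

The function $v_2\circ\Phi_0^{-1}$ has finite Dirichlet integral on the Lipschitz domain $I_\theta$ and vanishes on its base. Hence it belongs to $H(I_\theta)$, and
\begin{equation}\label{e:I}
\Rc(\theta)\ge\av{v_2}_{\rho_0}^2\Big/\int_S|\nabla v|^2 .
\end{equation}
It remains to compare the two averages. For $y\in(0,\pi)$ put
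\[
\mu(y):=\int_\R\rho(x,y)\,dx,\qquad
\mu_0(y):=\int_\R\rho_0(x,y)\,dx,\qquad
V(y):=\av{v_2(\cdot,y)}_{\rho_0(\cdot,y)} .
\]
The weight $\rho$ is decreasing in $|y|\le\pi$. Using (HL) on vertical lines and then Lemma~\ref{l:line} on horizontal lines, we get
\[
\av v_\rho\le\av{v_1}_\rho\le\av V_\mu,\qquad\text{while}\qquad\av{v_2}_{\rho_0}=\av V_{\mu_0}.
\]

\medskip\noindent-- \emph{The ratio $\mu/\mu_0$ is nondecreasing.}
We may differentiate under the integral sign, since $|\kappa|<b$. Lemma~\ref{l:line} applied to the functions $f_j$, all of which have rearrangement $1/d(\cdot,y)$, gives
\[
-\frac{\mu'(y)}{\mu(y)}=\sin y\,\sum_jb_j\av{f_j}_{\rho(\cdot,y)}
\le b\sin y\,\av{1/d(\cdot,y)}_{\rho_0(\cdot,y)}=-\frac{\mu_0'(y)}{\mu_0(y)} .
\]
If $N\ge2$ or $\kappa\ne0$, the inequality is strict for every $y$.

\medskip\noindent-- \emph{The function $V$ is nonincreasing and not a.e.\ constant.}
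For $0<y<y'<\pi$, the ratio $\rho_0(x,y')/\rho_0(x,y)$ is strictly increasing in $|x|$. By the monotonicity of $v_2$ and by (C),
\[
V(y')\le\av{v_2(\cdot,y)}_{\rho_0(\cdot,y')}\le V(y).
\]
The last inequality is strict when $V(y)>0$, because a nonzero function in $L^2(\R)$ is not constant. Moreover $V(y)>0$ for all small $y$, since $v_2\ne0$.

\medskip
A last application of (C) gives $\av V_\mu\le\av V_{\mu_0}$, with strict inequality unless $N=1$ and $\kappa=0$. Together with \eqref{e:Q} and \eqref{e:I}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{t:concave}}\label{s:concave}

Fix $\gamma\in(0,\pi/2)$ and write $s=\sin\gamma$, $c=\cos\gamma$, $t=\tan\gamma$. Take $I=I_{2\gamma}=\{(x,y):0<x<1,\ |y|<tx\}$, with base on $x=1$, and let $w=w_I$. We normalize the scalar product of $L^2(I)$ by $(f,g):=\frac{24}t\int_Ifg$, and set
\[
X:=\|w_x\|^2,\qquad Y:=\|w_y\|^2 .
\]
Then $(w,1)=X+Y$ by \eqref{e:weak}.

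\medskip\noindent-- \emph{Step 1: a majorant touching $\Fc$.}
Let $\gamma'\in(0,\pi/2)$ and $\lambda=\tan\gamma'/t$. Given $v\in H(I_{2\gamma'})$, test \eqref{e:weak} with $v(x,\lambda y)$. The Cauchy--Schwarz inequality gives
\[
\Bigl(\int_{I_{2\gamma'}}v\Bigr)^2\le\lambda\int_I\bigl(w_x^2+\lambda^2w_y^2\bigr)\int_{I_{2\gamma'}}|\nabla v|^2 .
\]
Since $|I_{2\gamma'}|=\lambda t$, it follows that
\begin{equation}\label{e:touch}
6\,\Fc(2\gamma')\le h(\gamma'):=X\gamma'^2\cot\gamma'+\frac Y{t^2}\,\gamma'^2\tan\gamma',
\end{equation}
with equality at $\gamma'=\gamma$. In particular $\Rc(2\gamma')\le\max(\lambda,\lambda^{-1})\Rc(2\gamma)$. As $\gamma$ and $\gamma'$ can be exchanged, $\Fc$ is continuous.

If $\Fc$ were not strictly concave, then $6\Fc(2\,\cdot)$ minus some affine function would have a local minimum at some $\gamma$. By \eqref{e:touch}, this would give $h''(\gamma)\ge0$. So it suffices to prove that $h''(\gamma)<0$.

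\medskip\noindent-- \emph{Step 2: bounds for $X$ and $Y$.}
Write $-\nabla w=(x/2+p,\,q)$, and put
\[
\delta:=\|p\|^2+\|q\|^2,\qquad e:=\frac x2-\frac{|y|}t,\qquad r:=\frac{1-x}t\operatorname{sgn}y .
\]
Direct integration gives
\[
\|x/2\|^2=3,\qquad\|y/2\|^2=t^2,\qquad\|e\|^2=1,\qquad(x,e)=0,\qquad\|r\|^2=4/t^2 .
\]
We test \eqref{e:weak} with
\[
\phi=\tfrac14(1-x^2)\qquad\text{and}\qquad\psi=\tfrac14(1-x)\bigl(1+x-4|y|/t\bigr).
\]
These satisfy $-\nabla\phi=(x/2,0)$, $(\phi,1)=3$, $-\nabla\psi=(e,r)$ and $(\psi,1)=1$. We obtain
\begin{equation}\label{e:primal}
(p,x)=0,\qquad(p,e)+(q,r)=1 .
\end{equation}
Hence $X=3+\|p\|^2\ge3$ and $X+Y=3+\delta$.

Next, the Lipschitz fields $\sigma=(x/2,y/2)$ and $\sigma=(x/2+e,0)$ have divergence $1$ and zero normal component on the two equal sides of $I$. Thus $-\int_I\sigma\cdot\nabla w=\int_Iw$ for both, that is,
\begin{equation}\label{e:dual}
(q,y/2)=\delta,\qquad(p,e)=\delta .
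\end{equation}
The Cauchy--Schwarz inequality in \eqref{e:primal} and \eqref{e:dual} gives
\[
1\le\delta\,(1+4/t^2),\qquad\delta^2\le t^2Y,\qquad\delta^2\le\|p\|^2=\delta-Y .
\]
The first inequality says that $1-\delta\le4/(4+t^2)$, and the third that $Y\le\delta(1-\delta)$. The second then yields $\delta\le t^2(1-\delta)$, that is, $\delta\le s^2$. Therefore
\begin{equation}\label{e:XY}
X\ge3,\qquad\frac Y{t^2}\le\frac{4s^2}{t^2(4+t^2)}=\frac{4c^4}{1+3c^2}.
\end{equation}

\medskip\noindent-- \emph{Step 3: the sign of $h''(\gamma)$.}
From $s<\gamma<t$ we have $0<s-\gamma c<s(1-c)$, and so
\[
(\gamma^2\cot\gamma)''=\frac{2\bigl((s-\gamma c)^2-s^4\bigr)}{s^3c}
\le\frac{2\bigl((1-c)^2-s^2\bigr)}{sc}=-\frac{4s}{1+c}.
\]
Both $\gamma\cot\gamma$ and $c^2$ are at most $1-\gamma^2/3$. For the former this follows from the Taylor series, whose nonconstant terms are all negative. For the latter it follows from $s\ge2\gamma/\pi$ and $\pi^2<12$. Hence
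\[
(\gamma^2\tan\gamma)''=\frac{2s}{c^3}\bigl(c^2+2\gamma\cot\gamma+\gamma^2\bigr)\le\frac{6s}{c^3}.
\]
Combining these two bounds with \eqref{e:XY}, we conclude that
\[
h''(\gamma)\le-\frac{12s}{1+c}+\frac{24sc}{1+3c^2}
=-\frac{12s\,(1-c)^2}{(1+c)(1+3c^2)}<0 .
\]
This proves Theorem~\ref{t:concave}. \qed

\end{document}
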